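\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\def\PSpec{{\bf PSpec}}
\def\PPifSpec{{\bf PPifSpec}}
\def\FPPifSpec{{\bf FPPifSpec}}
\def\NT{{\bf NTIME}_2}
\def\NE{{\bf NE}}
\def\Fill{{\rm Fill}}
\def\Tr{{\rm Tr}}
\def\calR{{\mathcal R}}
\def\calT{{\mathcal T}}

\begin{document}

\title{Planar spectra and single-tape Turing machines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The planar spectrum of a first-order sentence is the set of sizes of its
finite planar models. We show that a set of integers is a planar spectrum
if, and only if, a nondeterministic single-tape Turing machine recognises
it in time linear in the value of the input. Every such set is also the
spectrum of a sentence all of whose models are planar and of degree at most
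three. The main step is a proof that one tape suffices to guess and check a
labelled planar graph in linear time. It follows from this that, for
nondeterministic time bounds that are at least quadratic, two stacks are no
faster than one tape.
\end{abstract}

\section{Introduction}

The sizes of the finite models of a first-order sentence form its
\emph{spectrum}. Scholz asked which sets of integers arise in this way, and
the survey~\cite{DJMM} describes the work that followed. Fagin~\cite{Fag}
and Jones and Selman~\cite{JS} gave an answer in terms of complexity: written
in binary, the spectra are the sets in $\NE$. At the other extreme, if only
models of bounded tree-width are admitted, then every spectrum is ultimately
periodic~\cite{FM}.

Planar structures lie between these two cases. Dawar and
Kopczy\'nski~\cite{DK} proved that membership of $N$ in a planar spectrum can
be recognised by a nondeterministic multi-tape machine in time
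$O(N\log^2N)$. In the other direction, they obtained as planar spectra the
sets recognised with two stacks in time $O(N/\log N)$, and the sets for which
the product of time and space is $O(N)$. For sentences that have \emph{only}
planar models, their simulation required logarithmic space.
Kopczy\'nski~\cite{Kop} later extended it to all machines and cellular
automata whose time--space product is at most $N$. The paper~\cite{DK} ends by
asking for exact characterisations, and regards it as unlikely that Turing
machines can provide them.

In this paper we give an exact characterisation of planar spectra, using the
ordinary Turing machine with a single tape. Theorem~\ref{main} states that
\[
\PSpec=\FPPifSpec_2=\NT^1(N)=\NT^S(N).
\]
The first class consists of all planar spectra. The second consists of the
spectra of sentences with two partial injections that have only planar
models. The last two are nondeterministic time $O(N)$ with one tape and with
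two stacks. Thus nothing is lost by bounding the degree of planar models, or
by requiring the sentence itself to enforce planarity.

The main difficulty is in the upper bound. Recursive use of planar separators
checks a planar graph on one tape at a cost of $O(N)$ for each of $\log N$
levels of recursion. Theorem~\ref{decomp} removes the logarithm by arranging
the graph in a tree of square grids of total area $O(N)$. Its proof starts
from a circle packing, as does the geometric proof of the separator
theorem~\cite{MTTV}, and then uses a stopping-time argument from harmonic
analysis. Theorem~\ref{machine} evaluates such a tree on one tape, and
Theorem~\ref{upper} applies this to first-order sentences. The lower bound,
Theorem~\ref{lower}, constructs planar models that count their own elements.

One consequence concerns machines alone. By Theorem~\ref{stacks}, $t$ steps of
a nondeterministic two-stack machine on an input of length $n$ can be
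simulated on a single tape in time $O(t+n^2)$ and space $O(\sqrt t+n)$. Such
bounds were known when the simulated machine already has a single
tape~\cite{LL90}. Planar separators were used to simulate two stacks by
Li~\cite{Li}, who obtained time $O(t^{3/2}\sqrt{\log t})$ in a model with a
separate one-way input.

\section{Preliminaries}

Structures are finite and, as in~\cite{DK}, vocabularies consist of unary and
binary relation symbols. Planarity and degree refer to the Gaifman graph. We
often call unary relations \emph{colours}.

\subsection{Classes of spectra}

We use the notation of~\cite{DK}. The class $\PSpec$ contains, for each
first-order sentence, the set of sizes of its planar models. Its subclass
$\PPifSpec_d$ is obtained from sentences that use unary relations and $d$
partial injective functions (PIFs). The class $\FPPifSpec_d$ is obtained by
further requiring that all models of the sentence are planar.

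\subsection{Complexity classes}

Machines are nondeterministic. A \emph{single-tape} machine has one head and
one tape, which initially holds the input. A \emph{two-stack} machine starts
with its input on one of the stacks. We write $\NT^1(N)$ and $\NT^S(N)$ for the
classes of sets of positive integers recognised by these machines in time
$O(N)$, where the input is the binary representation of $N$.

A tape may have any fixed number of tracks. Within an interval of $m$ cells,
words can be moved, copied, reversed and compared in $O(m^2)$ steps. We need
the following form of F\"urer's distributed counter~\cite{Fur,LL88}.

\begin{lem}\label{counter}
Let $M$ be a single-tape machine. There is a single-tape machine which, given
$d$ and an input of length less than $2^d$, simulates a run of $M$ and reports
in binary the number of visits to each state. All its runs take time $O(4^d)$.
It abandons the simulation only if the simulated run uses at least $2^d$ cells
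or $4^d$ steps.
\end{lem}

\begin{proof}
Regard the first $2^d-1$ cells as a complete binary tree listed in order, and
mark in each cell the direction of its parent. For each state, a cell of height
$j$ holds a base-$4$ digit of weight $4^j$. After each simulated step, increment
the appropriate digit at a nearest leaf, pass any carries to successive
parents, and return. Stop if the root overflows. This needs at least $4^d$
steps, and it happens within $O(4^d)$ steps, since that is the total capacity
of the digits.

A carry from height $j$ travels $2^j$ cells, which takes time $O((j+1)2^j)$ using
a binary counter moved with the head. In $t$ steps there are at most $t/4^j$
such carries, so the total cost is $O(t)$. Setting up the tree and adding the
digits at the end take time $2^dd^{O(1)}$.
\end{proof}

\subsection{Pictures}

We describe labelled plane graphs by \emph{pictures}, the duals of van Kampen
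diagrams. Words are over a finite alphabet $\Gamma$ and its formal inverses.
Fix a finite set $\calR$ of non-empty words, called \emph{tiles}. It need not be
closed under inversion.

A picture is drawn in a closed disc. It has finitely many interior vertices and
finitely many \emph{wires}. These are non-crossing directed curves labelled by
letters of $\Gamma$. Each end of a wire is at a vertex or at its own point of the
boundary. A directed curve transversal to the wires \emph{reads} a word: a wire
labelled $a$ contributes $a$ if it crosses from left to right, and $a^{-1}$
otherwise. Every vertex is assigned a tile, which must be read by a small
anticlockwise circle around it, from some starting point.

The \emph{census} of the picture is the vector $k\in\mathbb N^\calR$ that counts
the vertices with each tile, and $|k|$ is the sum of its entries. Let $\Fill(w)$
be the set of censuses of pictures whose boundary reads $w$ anticlockwise.

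\emph{Conjugate} always means conjugate in the free group. Conjugate words of
length at most $m$ are connected, through words of length at most $m$, by $O(m)$
one-letter rotations and insertions or deletions of adjacent inverse letters.
We use three elementary facts.
\begin{itemize}
\item[(P1)] If $u$ and $v$ are conjugate, then $\Fill(u)=\Fill(v)$. An insertion
adds a wire, and a deletion joins two neighbouring ends. Closed wires are
discarded.
\item[(P2)] $\Fill(u)+\Fill(v)\subseteq\Fill(uv)$, by placing pictures side by side.
\item[(P3)] Two nested anticlockwise simple closed curves with no vertex between
them read conjugate words. Indeed, between the curves, an innermost arc of wire
with both ends on the same curve gives a cancelling pair. When all such arcs
have been removed, the two words differ by a rotation.
\end{itemize}

\section{Basic decomposition}

In this section we cut a picture into grids. Constants may depend on $\calR$.

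\begin{defi}
Fix a constant $c$. An \emph{array} of width $L$ is a sequence of $2L$ words, each
of length at most $c$. It \emph{spells} their concatenation. A \emph{sweep} of
width $L$ is a sequence of such arrays $X_0,\dots,X_t$, where $X_i$ differs from
$X_{i-1}$ only in a specified non-empty interval $I_i$. If $I_i$ spells $u_i$
before the change and $v_i$ after it, then $u_iv_i^{-1}$ is an \emph{output} of
the sweep. The \emph{value} of the sweep is the word $X_0X_t^{-1}$. The sweep is
\emph{short} if $\sum_i|I_i|^2\le4L^2$ and the distances between the left ends
of consecutive intervals sum to at most $6L^2$.

A \emph{decomposition} of $w$ is a finite tree of words with $w$ at the root. The
word at a leaf is conjugate to the empty word or to a specified tile. An inner
node has a sweep whose value is conjugate to its word, and whose outputs are the
words of its children. The census of the decomposition counts the tiles at the
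leaves.
\end{defi}

In the free group, the value of a sweep is a product of conjugates of its
outputs. By (P1) and (P2), the census of any decomposition of $w$ therefore
belongs to $\Fill(w)$. The following is a quantitative converse.

\begin{thm}\label{decomp}
There is a constant $c$ such that the following holds. Let $k\in\Fill(w)$ and
$n=|k|+|w|^2+1$. Then $w$ has a decomposition with census $k$ whose sweeps are
short and have widths satisfying $\sum L^2=O(n)$.
\end{thm}

Fix a picture with boundary word $w$ and census $k$. We first choose a drawing of
it, and then a system of squares. Let $B(x)$ denote the closed disc of radius $x$
about the origin.

\begin{lem}\label{packing}
The picture can be drawn inside $B(1)$, with its boundary wires prolonged without
crossings to end outside $B(4)$, so that the following holds. There are $O(n)$
discs with disjoint interiors such that the whole drawing consists of a bounded
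number of radii of each disc.
\end{lem}

\begin{proof}
Let $b=|w|$. Take $1000(b+3)$ concentric circles, the first being the boundary of
the picture, and prolong the boundary wires to the last circle. Form a simple
plane graph whose vertices are those of the picture, two further points on each
original wire, and $b+3$ points on each circle, including those where it meets
wires. This graph has $O(n)$ vertices and bounded degree.

Apply Koebe's circle packing theorem~\cite{Koe} to a triangulation extending the
graph. We obtain discs $D_v$, of radii $r_v$, with disjoint interiors, such that
adjacent vertices have tangent discs and the straight-line drawing on the centres
realises the given embedding. The circles have become nested polygons. Normalise
so that the first has diameter $1$ and surrounds the origin.

Suppose that the last polygon meets $B(4)$. Then all of them do, and each contains
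an arc of diameter at least $1/2$ inside $B(5)$. The at most $b+3$ discs of the
polygon that meet this arc satisfy $\sum\min(r_v,1)\ge1/4$, and hence
\[
\sum\min(r_v,1)^2\ge\frac1{16(b+3)}.
\]
Each of them contains a disc of radius $\min(r_v,1)$ inside $B(7)$. Comparing areas
gives $1000/16\le49$, a contradiction. Finally, erase the polygons.
\end{proof}

The \emph{dyadic squares} of a square $Q_0$ are $Q_0$ and those obtained from it by
repeated division into quadrants. Write $\ell(Q)$ for the side of $Q$, and $b(Q)$
for the number of crossings of wires with its boundary.

\begin{lem}\label{grid}
There is a square $Q_0$ with $B(3/2)\subseteq Q_0\subseteq B(4)$, whose dyadic
squares are in general position with respect to the wires, and there are numbers
$\lambda(Q)\ge0$ for these squares, such that:
\begin{enumerate}
\item $\lambda(Q')\ge\lambda(Q)$ whenever $Q'\subseteq Q$;
\item $b(Q')=O(1+\ell(Q')\lambda(Q))$ whenever $Q'$ is a quadrant of $Q$;
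\item $\int_{Q_0}\sup_{Q\ni x}\lambda(Q)^2\,dx=O(n)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $2D_v$ be the disc concentric with $D_v$ and of twice its radius, and put
$\rho=\sum_vr_v^{-1}{\bf1}_{2D_v}$. Write $Mg(x)$ for the supremum of the means of
$|g|$ over discs containing $x$. The Hardy--Littlewood theorem~\cite{Ste} states
that $\|Mg\|_2=O(\|g\|_2)$. Since the $D_v$ have disjoint interiors, for $g\ge0$ we get
\[
\int\rho g\le4\sum_vr_v^{-1}\int_{D_v}Mg=O(\sqrt n\,\|g\|_2).
\]
Hence $\|\rho\|_2^2=O(n)$.

Let $f(Q)$ be the mean of $\rho$ on the boundary $\partial Q$, and $a(Q)$ its mean
on $Q$. Only $O(1)$ discs with $r_v\ge\ell(Q)$ meet $Q$. If a smaller disc $D_v$
meets $\partial Q$, then $\partial Q$ has length at least $r_v$ inside $2D_v$. So, in
general position,
\begin{equation}\label{cross}
b(Q)=O(1+\ell(Q)f(Q)).
\end{equation}

We claim that $Q_0$ can be chosen so that
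\begin{equation}\label{square}
\sum_{Q\text{ dyadic}}\ell(Q)^2\,(f(Q)-a(Q))^2=O(n).
\end{equation}
The argument follows the Fourier method for lacunary maximal functions~\cite{DR}.
Translate $[-2,2]^2$ by a uniformly random vector in $[-\frac12,\frac12]^2$, and
rotate the result about the origin by a uniformly random angle $\theta$. The
required inclusions hold, and general position holds almost surely.

Let $\mu$ be the uniform probability measure on the boundary of
$[-\frac12,\frac12]^2$ minus that on its interior. Let $\mu_{\ell,\theta}$ be its
image under dilation by $\ell$ and rotation by $\theta$. Then $f(Q)-a(Q)$ is the
value of $\rho*\mu_{\ell(Q),\theta}$ at the centre of $Q$. For fixed $\theta$, the
centre of each dyadic square of side $\ell$ is uniformly distributed in a unit
square, and almost every point lies in at most $\max(1,\ell^{-2})$ of these unit
squares. As $\ell\le4$, the expected contribution of side $\ell$ to~(\ref{square})
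is at most $16\|\rho*\mu_{\ell,\theta}\|_2^2$.

Let $A(s)$ be the mean of $|\hat\mu|^2$ on the circle of radius $s$. By Plancherel's
theorem, the expectation of the sum in~(\ref{square}) is at most
\[
16\int|\hat\rho(\xi)|^2\sum_{j\in\mathbb Z}A(2^j|\xi|)\,d\xi .
\]
We have $A(s)=O(s^2)$, since $\mu$ has total mass zero and bounded support. Also,
both parts of $\mu$ are averages of uniform measures on axis-parallel unit
segments, so
\[
|\hat\mu(\xi)|=O\bigl(\min(1,|\xi_1|^{-1})+\min(1,|\xi_2|^{-1})\bigr),
\]
which gives $A(s)=O(1/s)$. The sum over $j$ is therefore bounded uniformly in
$\xi$, and the claim follows.

Define $\lambda(Q)$ as the maximum of $f(Q')$ over all quadrants $Q'$ of dyadic
squares containing $Q$. Then (1) is clear and (2) follows from~(\ref{cross}). If
$Q'$ is a quadrant of a square containing $x$, then
$f(Q')\le O(M\rho(x))+|f(Q')-a(Q')|$. So the integral in (3) is at most a constant
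times the sum of $\|M\rho\|_2^2$ and the left side of~(\ref{square}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{decomp}]
Each node of the decomposition will have a dyadic square whose boundary reads a
conjugate of its word. The root has the word $w$ and the square $Q_0$, as allowed
by (P3). If the square of a node contains at most one vertex of the picture, the
node is a leaf. Otherwise let $P$ be the smallest dyadic square containing all
these vertices. We call $P$ the \emph{core} of the node. By (P3), its boundary also
reads a conjugate of the word of the node.

Let $L$ be the least power of two with $L\ge\max(2,\ell(P)\lambda(P))$, and view $P$
as an $L\times L$ grid of cells. Divide $P$ repeatedly into quadrants, stopping at
$Q$ when $Q$ is a cell or $\lambda(Q)>2\lambda(P)$. This is the stopping rule of
Calder\'on and Zygmund (see~\cite{Ste}). Call the resulting squares \emph{pieces}.
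They, with their boundary words, are the children of the node. At least two pieces
contain vertices, so the construction terminates, with at most $|k|$ inner nodes
and with census $k$.

\emph{The sweep.} A piece $Q$ is a quadrant of a square $\hat Q$ with
$\lambda(\hat Q)\le2\lambda(P)$. If $Q$ is $s$ cells wide, Lemma~\ref{grid}(2) gives
$b(Q)\le cs$, for a constant $c$ which we now fix.

Any two sides of pieces that overlap are nested, and every side is a union of sides
that are minimal under inclusion. Read horizontal sides rightwards and vertical
sides downwards. Distribute the word read by each minimal side, in order, among its
unit edges, with at most $c$ letters on each. Then the unit edges of every side
spell the word that the side reads.

Order the pieces recursively, taking quadrants in the order south-west, south-east,
north-west, north-east. The union of the first $i$ pieces is closed under moving
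down or left in $P$. It is therefore cut off by a staircase of $2L$ unit edges from
the top left corner to the bottom right corner. Let $X_i$ be the array of words on
these edges. Adding a piece of width $s$ replaces its left and bottom sides by its
top and right sides. This changes an interval of $2s$ entries, and the output is the
boundary word of the piece. The value of the sweep is the boundary word of $P$.

The pieces partition $P$, so $\sum(2s)^2=4L^2$. Each divided square of width $s$
accounts for three moves from one of its quadrants to the next, each of distance at
most $2s$. There are at most $(L/s)^2$ such squares for each $s=2,4,\dots$, so the
total distance is at most $6L^2$. Thus the sweep is short.

\emph{The total area.} Nodes with $L=2$ contribute $O(n)$. Call the other cores
\emph{thick}. They satisfy $\ell(P)\lambda(P)>2$ and $L\le2\ell(P)\lambda(P)$.

Let $Q$ be a piece of any core $P$, and suppose that its own core $P'$ is thick. We
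claim that $\lambda(P')>2\lambda(P)$. If $\lambda(Q)>2\lambda(P)$, this follows from
monotonicity. Otherwise $Q$ is a cell, so $\ell(P')\lambda(P)\le1$, whereas
$\ell(P')\lambda(P')>2$.

For almost every $x$, the cores containing $x$ lie on one branch of the tree. By the
claim and monotonicity, $\lambda$ at least doubles from each thick core on this
branch to the next. Hence
\[
\sum_{P\text{ thick}}\ell(P)^2\lambda(P)^2
=\int\sum_{\text{thick }P\ni x}\lambda(P)^2\,dx
\le\frac43\int\sup_{Q\ni x}\lambda(Q)^2\,dx=O(n).\qedhere
\]
\end{proof}

\section{Checking pictures on one tape}

\subsection{Evaluating a decomposition}

A sweep can be carried out in place on a tape. What remains is to make room for
recursive calls without moving too much data.

\begin{thm}\label{machine}
For every $\calR$ there is a single-tape machine, with a state $q_r$ for each tile
$r$, which has the following properties. If an accepting run on input $w$ visits each
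$q_r$ exactly $k_r$ times, then $k\in\Fill(w)$. Conversely, every $k\in\Fill(w)$ arises
from an accepting run using time $O(n)$ and space $O(\sqrt n)$, where $n=|k|+|w|^2+1$.
\end{thm}

\begin{proof}
We describe a recursive procedure. A call receives a \emph{workspace}: an interval
with marked ends that holds a word $z$ at its left end and is otherwise blank. The call
rejects if it needs a cell outside the workspace. On returning it leaves only the
markers, with the head on the left one. The length of the first workspace is guessed.

The call marks off an initial segment of its workspace, the \emph{frame}, for its own
data. It replaces $z$ by a conjugate. If the result is empty or a tile $r$, it may
return, visiting $q_r$ in the second case. Alternatively it writes the result as
$xy^{-1}$, distributes $x$ over an array with one entry per cell, and stores $y$ on
another track. It then guesses a sweep. Each output is written on a scratch track,
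starting at the left end of the changed interval, and is passed to a recursive call. At
most one output may instead be \emph{postponed}, by copying it to a reserved track.
Finally the call checks that the array spells $y$. If an output was postponed, it erases
its other data and starts again on that word in the same workspace. Otherwise it returns.

A workspace of guessed length $h$ for a recursive call is made in one of two ways.
\begin{itemize}
\item[(a)] Use the $h$ cells just after the frame, and move the output there.
\item[(b)] Use $h$ cells inside the frame, starting where the output starts. Move all
their other contents to a spare track of the next $h$ cells of the frame, and move them
back after the call.
\end{itemize}
The left marker records which way was used, so that the caller can resume. The spare
track of a frame is blank except during (b), and every call starts with a clean
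workspace. A fixed alphabet therefore suffices at every depth of recursion. An accepting
run describes a decomposition of $w$, which proves the first assertion.

For the converse, follow the decomposition given by Theorem~\ref{decomp}. At a node with
word $z$ and width $L$, where $L=0$ at a leaf, use a frame of length $W=c_1(|z|+L+1)$ for
a sufficiently large constant $c_1$. An output has length at most $2c|I_i|$ and the
sweeps are short, so $\sum W^2=O(n)$. Apart from recursive calls and their preparation,
the work at the node takes time $O(W^2)$, again because its sweep is short.

Define workspace lengths from the leaves upwards by
\[
h=\max(h_1,\,W+h_2),
\]
where $h_1\ge h_2\ge\cdots$ are the lengths for the children and missing values are zero.
Postpone the first child. (This is a weighted form of the evaluation order of Sethi and
Ullman~\cite{SU}.) For $i\ge2$, use (b) if $h_i\le W/4$ and (a) otherwise. In both cases
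there is enough room, and preparing and clearing the workspace take time $O(h_i^2)$.

Let $\Lambda$ be the sum of the squared workspace lengths of all proper descendants of a
node that are not postponed. We claim that
\[
\Lambda+2h^2\le6\sum W^2,
\]
where the sum is over the node and its descendants. Write $\Sigma$ for the sum of $W^2$
over the proper descendants. By induction,
\[
\Lambda\le6\Sigma-2\sum_{i\ge1}h_i^2+\sum_{i\ge2}h_i^2\le6\Sigma-2h_1^2-h_2^2 .
\]
Since $2(W+h_2)^2\le6W^2+3h_2^2$, we also have $2h^2\le6W^2+2h_1^2+h_2^2$. Adding proves
the claim. At the root it gives space $O(\sqrt n)$ and time $O(\Lambda+\sum W^2)=O(n)$.
\end{proof}

For example, let the tiles be the relators of a finitely presented group and their
inverses. If the Dehn function is $\delta$, then the trivial words of length $m$ are
accepted on one tape in time $O(\delta(m)+m^2)$. For multi-tape machines, a bound of this
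kind is in~\cite{SBR}.

\subsection{Two-stack machines}

\begin{thm}\label{stacks}
For every two-stack machine $A$ there is a single-tape machine accepting the same
language, such that an input $x$ accepted by $A$ in $t\ge1$ steps is accepted in time
$O(t+|x|^2)$ and space $O(\sqrt t+|x|)$.
\end{thm}

\begin{proof}
Write a configuration as a word with the state between the tops of the two stacks. The
initial configuration is $z={\vdash}q_0x{\dashv}$, where $\vdash$ and $\dashv$ mark the
bottoms, and transitions have the form $aqb\to\alpha q'\beta$. At a cost of $O(t+|x|)$
steps, we may assume that $A$ accepts by reaching ${\vdash}p{\dashv}$. Add a new state $f$
and the transitions ${\vdash}p{\dashv}\to{\vdash}p{\dashv}$ and ${\vdash}p{\dashv}\to f$.

We must prevent pictures from describing circular computations. To this end introduce a
dummy letter $\#$. For each transition and all $i,j\in\{0,1\}$, take the rewriting rule
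\[
a\#^iq\#^jb\to\#\alpha q'\beta\#.
\]
For all states $q$, stack letters $a,b$ and $i,j\in\{0,1\}$, take the cleaning rules
\[
\#\#q\#\#\to q,\qquad \#\#q\#^jb\to qb\#,\qquad a\#^iq\#\#\to\#aq.
\]
Finally take the rules $\#f\#\to f$, $\#\#f\#\to f$ and $\#f\#\#\to f$.

Erasing the dummies from a derivation of $f$ from $z$ shows that $A$ accepts $x$.
Conversely, an accepting run can be followed by applying cleaning rules until the next
transition is possible. Each transition adds at most two dummies, and each cleaning rule
reduces their number. By repeating the idle transition $O(t+|x|)$ times, we can end at
$\#^if\#^j$ with $i\le2j$ and $j\le2i$, which the last three rules reduce to $f$. The whole
derivation has length $O(t+|x|)$.

Take a tile $vu^{-1}$ for each rule $u\to v$. A derivation, drawn from top to bottom, is a
picture with boundary word $fz^{-1}$ and one vertex per step. By Theorem~\ref{machine}, it
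remains to show that every picture with this boundary word gives a derivation.

Rank the stack letters below $\#$, and $\#$ below the states. Every rule raises the rank of
both the first and the last letter. Suppose that a picture has a directed cycle, and
choose one with minimal interior. Every vertex has incoming and outgoing wires, so a wire
in the interior could be extended forwards and backwards to produce a cycle with smaller
interior. Thus there is no such wire, and the two wires of the cycle at any vertex are
consecutive around it. They are the first letters of the two sides of the rule at every
vertex, or else the last letters at every vertex. The rank then increases all the way
round the cycle, which is impossible.

Every directed path can therefore be continued to the unique point at which a wire leaves
the disc. Choose a vertex all of whose incoming wires start on the boundary. These wires
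cut the disc into sectors. The sector containing the outgoing wires of the vertex must
contain the exit, so the other sectors contain no wires. Hence the incoming wires form a
factor of $z$. Removing the vertex gives a picture for the word obtained by rewriting this
factor. We continue until no vertex remains, when the word must be $f$.
\end{proof}

The term $|x|^2$ is necessary. Palindromes take linear time with two stacks, and quadratic
time on one tape by the crossing sequence argument~\cite{Hen}.

\section{Upper bound: spectra via single-tape machines}

Theorem~\ref{machine} lets a machine guess a labelled plane graph, but tells it only how
often each tile occurs. In this section we show that such counts are enough to certify
first-order properties.

\subsection{Transversal conditions}

For sets of vertices $Z\subseteq U$ in a graph $G$, let $\Tr(Z,U)$ be the statement that
each component of $G[U]$ contains exactly one vertex of $Z$. In particular, $\Tr(U,U)$ says
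that $U$ is independent. A \emph{test} consists of finitely many such conditions, with $Z$
and $U$ given by Boolean combinations of colours, together with a condition on the numbers
of vertices having each combination of colours, counted up to a fixed threshold.

The next lemma adapts the quantifier elimination method of~\cite{DKT,GK}. We need the
additional fact that the new colours can themselves be tested.

\begin{lem}\label{test}
For every first-order sentence $\phi$ about coloured simple graphs there is a test, using
additional colours, such that every graph passing the test satisfies $\phi$, and every
planar model of $\phi$ has an expansion that passes it.
\end{lem}

\begin{proof}
We first show that for every formula there are a test and an existential formula, such
that every planar graph has an expansion passing the test, and the two formulas are
equivalent in all graphs that pass it. Atomic formulas, disjunction and existential
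quantification are immediate. It remains to negate a prenex existential formula
$\psi(\bar x)$, with $p$ variables in all.

By~\cite{NO}, the vertices of a planar graph can be partitioned into a number of classes
depending only on $p$, so that any $p$ classes induce a subgraph with no path on $2^p$
vertices. Add colours for the classes. For any partition, $\psi(\bar x)$ holds in $G$ if,
and only if, it holds in some $G[I]$ containing $\bar x$, where $I$ is a union of at most $p$
classes. We treat each $I$ separately.

Take a depth-first spanning forest of $G[I]$, and add a colour $V_d$ for each depth $d<2^p$.
Require that these colours partition $I$, and that
\[
\Tr(V_d,\,V_d\cup V_{d+1})\quad\text{and}\quad\Tr\bigl(V_d,\,\textstyle\bigcup_{e\ge d}V_e\bigr).
\]
In any graph, these conditions imply that each $V_d$ is independent, that each vertex of
$V_{d+1}$ has a unique neighbour in $V_d$ (its parent), and that every edge of $G[I]$ joins a
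vertex to an ancestor. Add a colour $A_d$ for the vertices adjacent to their ancestor in
$V_d$. It is tested by requiring, for $e>d$, that $\Tr(V_d,V_d\cup(V_e\cap A_d))$ holds and that
$V_d\cup(V_e\setminus A_d)$ is independent. The statement $G[I]\models\neg\psi(\bar x)$ is now a
formula $\chi(\bar x)$ about a coloured forest of bounded height.

Let $q$ exceed the quantifier rank of $\chi$ plus its number of free variables. The
\emph{type} of a vertex consists of its colours and, recursively, the number of its children
of each type, counted up to $q$. Colour each vertex with a claimed type, consistent with its
other colours, and with an index in $\{1,\dots,q,\infty\}$. Let $\theta$ be a type of depth
$d+1$. For $j\le q$, let $X_j$ be the set of vertices of $V_d$ claiming at least $j$ children of
type $\theta$. For each index $j$, let $Y_j$ be the set of vertices with claimed type $\theta$
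and index $j$. Require
\[
\Tr(X_j,X_j\cup Y_j)\ \text{ and }\ \Tr(Y_j,X_j\cup Y_j)\quad(j\le q),\qquad
\Tr(X_q,X_q\cup Y_\infty).
\]
These conditions can be met exactly when the claimed types are correct. The numbers of roots
of each type, counted up to $q$, can also be tested. Record them in a colour shared by all
vertices.

The truth of $\chi(\bar x)$ depends only on these numbers and on the isomorphism type of the
forest formed by $\bar x$ and its ancestors, labelled with their types. Indeed, in the
Ehrenfeucht--Fra\"\i ss\'e game, Duplicator can maintain a type-preserving isomorphism between
ancestor-closed sets, since each move uses at most one new root and one new child of any
vertex. Each of the finitely many possibilities is described by an existential formula.
Taking the conjunction over all $I$ containing $\bar x$ completes the induction.

Finally, apply the same construction to the existential sentence obtained for $\phi$. Its
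truth is determined by the numbers of roots of each type in the forests, and so can be added
to the test.
\end{proof}

\subsection{Counting components}

A \emph{triangulation} is a simple graph on the sphere, with at least four vertices, all of
whose faces are triangles. We consider triangulations labelled from a fixed finite set so
that vertices at distance one or two have different labels. The \emph{star} of a vertex is
its label together with the cyclic sequence of the labels of its neighbours. The census of a
triangulation counts the vertices with each star.

Since neighbours have distinct labels, a bounded amount of data on each edge can be stored by
refining the labels of its ends. Conditions on the data around each vertex or face, and sums of
such data, can then be read from the census. Call a property \emph{certifiable} if it holds
exactly when the labels have such a refinement whose census satisfies a fixed polynomial-time
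condition.

\begin{lem}\label{euler}
On triangulations with a marked face whose vertices lie outside $U$, the property $\Tr(Z,U)$ is
certifiable.
\end{lem}

\begin{proof}
The certificate begins with an orientation of the edges in which every vertex not on the marked
face has outdegree three. Such an orientation exists by Schnyder's theorem~\cite{Sch}.

A \emph{cut edge} has exactly one end in $U$. Each face has zero or two cut edges, so the duals of
the cut edges form disjoint simple closed \emph{curves}. The inside of a curve is the side away
from the marked face. The curves cut the sphere into regions, one for each component induced by
$U$ or by its complement. So each component induced by $U$ lies inside exactly one of the curves
bordering it, its \emph{outer} curve.

The \emph{charge} of a curve is the number of its edges directed out of $U$, minus the number of
its faces with two corners in $U$. We claim that outer curves have charge $3$ and all other curves
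have charge $-3$.

Let $X$ be the set of all vertices inside a curve. Suppose that $X$ spans $e$ edges and $t$ faces,
that $o$ edges are directed out of $X$, and that $a$ faces have exactly two corners in $X$. The
inside is a disc that deformation retracts onto the complex spanned by $X$. Thus
\[
|X|-e+t=1,\qquad 2e=3t+a,\qquad 3|X|=e+o,
\]
and so $o-a=3$. For an outer curve this is the charge. Any other curve, crossing $m$ edges and $m$
faces, has charge $(m-o)-(m-a)=-3$.

The certificate next gives a sign $\pm1$ to each cut edge, constant along curves, and a set $D$ of
cut edges meeting every curve an odd number of times. The last condition is checked locally, using
a bit on each cut edge for the running parity of the charge plus the number of edges of $D$. Since
the charge is odd, the bits can be consistent round a curve exactly when the condition holds. We
require that
\[
\sum_{\text{curves}}\text{sign}\cdot\text{charge}=3|D|.
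\]
The left side is a sum of local contributions. It is at most three times the number of curves,
which is at most $3|D|$. So equality holds exactly when each curve has one edge of $D$ and the
positive curves are the outer ones. The set $D^+$ of positive edges of $D$ then has exactly one edge
at each component induced by $U$.

Finally, we require $|Z|=|D^+|$ and a set $J$ of edges within $U$, such that the vertices of $U$ with
odd degree in $J\cup D^+$ are those of $Z$. Every component then contains an odd number of vertices of
$Z$, and hence exactly one. Conversely, if $\Tr(Z,U)$ holds, take for $J$ a path in each component from
its vertex of $Z$ to its edge of $D^+$.
\end{proof}

\begin{thm}\label{upper}
$\PSpec\subseteq\NT^1(N)$.
\end{thm}

\begin{proof}
We code structures by triangulations $\calT$ whose vertices are divided into \emph{bodies},
\emph{ports} and \emph{fillers}, with one marked face of fillers. Each port must have exactly one
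neighbour that is a body and exactly one that is a port. Deleting the fillers and contracting each
component of bodies gives a simple graph $G$. Colours of $G$ are represented by colours of $\calT$ that
agree on adjacent bodies.

The elements of the coded structure are the components of bodies. Unary relations and the diagonals
of binary relations are given by colours. For $u\ne v$, the relation $E(u,v)$ holds if $G$ has a path
$u,p,p',v$ through two ports with $p$ coloured $E$. The Gaifman graph is a minor of $\calT$, so the
structure is planar.

Every planar structure with $N\ge4$ elements has a code of bounded degree and size $O(N)$. To obtain it,
extend the Gaifman graph to a triangulation, replace each vertex by a cycle of bodies to get a cubic
graph, and put two ports on each old edge. Fill each face with concentric cycles of fillers, each about
half as long as the previous one and ending with a triangle. Triangulate the annuli with bounded degree.
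A bounded number of labels suffices to distinguish vertices at distance one or two.

A sentence $\phi$ about the coded structure translates into a sentence about $G$, to which we apply
Lemma~\ref{test}. Choose one representative in each component of bodies, and certify this choice by
Lemma~\ref{euler}. Vertices of $G$ are then counted by counting ports and representatives. A condition
$\Tr(Z,U)$ on $G$ is equivalent to $\Tr(Z',U')$ on $\calT$, where $U'$ is the preimage of $U$, and $Z'$
consists of the ports and representatives in the preimage of $Z$. So Lemma~\ref{euler} applies to it too.
We obtain a polynomial-time condition on $N$ and the census of a labelled triangulation. It can hold only
if $\phi$ has a planar model of size $N$. If there is such a model and $N\ge4$, it holds for a triangulation
of size $O(N)$.

For each star with centre $a$ and neighbours $b_1,\dots,b_j$, all these labels being distinct, take the tile
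$(a,b_1)\cdots(a,b_j)$, with the convention $(a,b)^{-1}=(b,a)$. A picture over these tiles with empty boundary
word is a labelled simple plane graph. If $|k|\ge4$, it is a triangulation exactly when it has $3|k|-6$ edges,
which can be read from its census $k$.

On input $N$, our machine chooses $d$ with $4^d=\Theta(N)$ sufficiently large. It runs the machine of
Theorem~\ref{machine} on the empty word, under the simulation of Lemma~\ref{counter}. If that run accepts, it
checks the resulting census in time polynomial in $\log N$. Inputs $N\le3$ are handled by a table.
\end{proof}

\section{Lower bound: forcing planarity}

A local description of computations usually admits unwanted components, such as tori~\cite{DK}. We exclude
them by making the model count its elements along a spanning tree. To keep the size linear, we need a small
description of a run, and a tree in which most of the partial counts are small.

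\subsection{Sparse diagrams}

Let $B$ be a single-tape machine that starts at the left end of a blank tape and moves its head at every step.
Consider labelled structures with two PIFs, \emph{up} and \emph{right}. The components of \emph{up} are
\emph{columns}. An element with no neighbour below it is a \emph{bottom}, and one with no neighbour above it is
a \emph{top}. A \emph{diagram} is a structure satisfying these axioms.
\begin{itemize}
\item[(D1)] Some columns are labelled first and some last. Their elements have no left neighbours and no right
neighbours, respectively. Exactly one element, the \emph{origin}, is the bottom of a first column.
\item[(D2)] In a column that is not last, any bottom or top has a right neighbour, and so does at least one of
any two consecutive elements. The same holds for left neighbours in a column that is not first.
\item[(D3)] Let $y$ be the right neighbour of $x$. Then $x$ is a bottom, or a top, exactly when $y$ is. If $x$ is
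not a top, the next element above $x$ with a right neighbour is joined by \emph{right} to the next element above
$y$ with a left neighbour.
\item[(D4)] A vertical edge carries a tape symbol and possibly a state. A horizontal edge is idle, or carries a
direction and a state. At bottoms and tops the horizontal edges are idle. Edges above bottoms carry the initial
configuration, with the head above the origin, and a state just below a top is accepting. At any other element,
either nothing changes, or the head leaves across one edge by a transition of $B$, or the head arrives across one
edge at a cell that had no head. The remaining horizontal edges are idle.
\end{itemize}

\begin{lem}\label{diagram}
A connected diagram has a plane drawing in which its edges are vertical and horizontal segments, and it describes
an accepting run of $B$. Conversely, let $2\le r\le s$. An accepting run of $t$ steps within $s$ cells is described
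by a connected diagram with at most $8(t+rs)$ elements, in which every ball of radius $x\le r$ has at least $x^2/8$
elements.
\end{lem}

\begin{proof}
The column of the origin is a path. If a column is a path and is not last, (D2) and (D3) match its right edges, in
order, with all the left edges of another column that is a path. No column recurs, since \emph{right} is injective
on bottoms. So a connected diagram is a sequence of columns. Assign heights, one column at a time, that increase
upwards and agree across horizontal edges. This gives the drawing. By (D4) and induction on the height, the vertical
edges between successive heights carry a configuration with exactly one head, and each change is a step of $B$.

For the converse we use fractional cascading~\cite{CG}. For $1\le i<s$, let $T_i$ contain the times at which the head
crosses between cells $i$ and $i+1$. Add $r$ further real times common to all $i$, including one before the first step
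and one after the last. Let $A_i$ consist of $T_i$ and every second element of $A_{i-1}$. Let $B_i$ consist of $T_i$ and
every second element of $B_{i+1}$. Sets with other indices are empty. Put $E_i=A_i\cup B_i$, so that
$\sum|E_i|\le4(t+rs)$.

Column $i$ has an element at each time in $E_{i-1}\cup E_i$, and it is joined to column $i+1$ at the times in $E_i$. We
have $E_{i-1}\setminus E_i\subseteq A_{i-1}$, and one of any two consecutive elements of $A_{i-1}$ is in $E_i$. This and the
symmetric statement give (D2). The other axioms hold with the labels taken from the run.

There are at least $r$ columns, each with at least $r$ elements, and a neighbouring column is always within two steps. A
ball of radius $x\le r$ therefore contains at least $x/2$ elements in each of at least $x/4$ columns.
\end{proof}

\begin{lem}\label{tree}
Suppose that a connected graph has $n\le r^4$ vertices and that every ball of radius $x\le r$ has at least $x^2/8$ vertices.
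For any choice of root, it has a spanning tree with $\sum_vn_v^{1/8}=O(n)$, where $n_v$ is the size of the subtree at $v$.
The implied constant is absolute.
\end{lem}

\begin{proof}
For $0\le j\le J=\lfloor\log_2r\rfloor$, let $P_j$ be a maximal set of vertices at pairwise distances greater than $2^j$. Then
$|P_j|=O(n/4^j)$, and every vertex is within $2^j$ of $P_j$. Paths of length at most $2^{J+1}+1$ suffice to connect $P_J$ and
the root, so these lie in a tree $F_J$ with $O(n/2^J)$ vertices. For $j=J-1,\dots,0$, form $F_j$ by attaching $P_j$ to $F_{j+1}$
along a breadth-first forest grown from $F_{j+1}$. Attach the remaining vertices as leaves. Then $|F_j|=O(n/2^j)$, and the
subtree at a vertex outside $F_j$ has height less than $2^{j+1}$.

Among the vertices with $n_v\ge4^j$, at most $n/4^j$ have no child with the same property. Any other such vertex outside $F_j$
is fewer than $2^{j+1}$ steps above one of these. So $O(n/2^j)$ vertices have $n_v\ge4^j$, and the sum is
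\[
O\Bigl(\sum_{j<J}n\,2^{-j}4^{j/8}+n\,2^{-J}n^{1/8}\Bigr)=O(n).\qedhere
\]
\end{proof}

\subsection{Models that count their elements}

\begin{thm}\label{lower}
Every $S\in\NT^S(N)$ is the spectrum of a sentence with two PIFs and unary relations, all of whose models are planar and of degree
at most three.
\end{thm}

\begin{proof}
By Theorem~\ref{stacks}, $S$ is accepted on a single tape in time $O(N)$ and space $O(\sqrt N)$. Let $K$ be a large constant. The
machine $B$ guesses a number $N$ in binary and verifies that $N\in S$. It then counts down from $\lfloor N/K\rfloor$, making one
special step, a \emph{tick}, per decrement. It accepts in a state recording $N\bmod K$. By linear speed-up, we can arrange that every
large $N\in S$ has such a run with space $O(\sqrt N)$ and at most $c_0N/K$ steps, where $c_0$ is absolute.

Our models are diagrams of $B$ in which each element has been replaced by a square grid. For now we allow several kinds of edges and
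degree four. There are four groups of axioms.

\emph{Squares.} The \emph{internal} edges form two PIFs, one horizontal and one vertical. A horizontal and a vertical edge with a common
end must extend to a unit square. Each component of the internal edges is then a rectangle, a cylinder or a torus. As in~\cite{Kop}, we
exclude tori by requiring a tiling with a set of Wang tiles that tiles the plane, but not periodically~\cite{Ber}. We also mark a
diagonal. Colours for ``before'' and ``after'' ensure that each row or column that is a path has exactly one diagonal cell. A diagonal
cell has a right neighbour exactly when it has an upper one, and in that case the cell above its right neighbour is diagonal. We require
the same for left and lower neighbours. This excludes cylinders and makes every rectangle a square. All squares can be coloured in this
way.

\emph{Ladders and chords.} A \emph{link} joins a cell on the right side of a square to a cell on a left side, or a cell on a top side to a
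cell on a bottom side. Order the sides upwards and rightwards. Each link must join the first cells of its two sides, or else the two
preceding cells must exist and be linked to each other. Thus the links on a side form a single \emph{ladder}, joining initial segments of
two sides. Every square must have a ladder. Contracting squares and ladders gives a structure with two PIFs, the \emph{quotient}.

On the boundary of a square, each maximal run of unlinked cells carries nested \emph{chords}, joining its first cell to its last, its second
to its last but one, and so on. This is enforced locally. The run must consist of opening cells, at most one middle cell, and closing cells,
in that order. Chords match all opening cells with all closing cells. The last opening cell of a run is matched with the first closing cell
after it, and every other chord has a parallel chord immediately inside it.

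The chords allow a formula to pass from the end of one ladder to the start of the next ladder around the same square. It can therefore follow
a face of the quotient for any fixed number of edges. The second part of (D3) says that a certain walk around a face closes after at most six
edges, so it is expressible. The rest of (D1)--(D4) is expressed by colouring each square with the labels and incident edges of its element,
and representing the square by its bottom left corner. We require the quotient to be a diagram.

\emph{Counting.} Some ladders are directed from child to parent. Every square has exactly one parent, except the origin, which has none. Each
directed ladder carries two binary numbers $a$ and $b$, written identically on both its sides. A square of side $m$ checks that the numbers on
its parent ladder are
\[
a=m^2+\sum_{\text{children}}a_i,\qquad b=\tau+\sum_{\text{children}}b_i,
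\]
where $\tau$ is $1$ if the head leaves this element of the diagram by a tick, and $0$ otherwise.

This check is the usual tiling simulation of a machine. A binary counter incremented from row to row supplies $m$. This number and the words on
the sides are copied to the bottom row, along rows and columns and by reflection in the diagonal. The rows then hold an accepting computation of
a fixed polynomial-time machine that verifies the two equations.

\emph{The origin.} The origin forms $a$ and $b$ by the same equations and checks that $a=Kb+e$, where $e$ is the residue recorded by the accepting
state in the diagram.

Consider any model, of size $N$. The number $a$ strictly increases from child to parent, so every chain of parents ends at the origin. The quotient
is therefore connected. By Lemma~\ref{diagram}, it has a plane drawing and describes an accepting run of $B$. In this drawing, expand the elements to
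squares and the edges to ladders, and draw the chords just outside the squares. This shows that the model is planar. At the origin, $a=N$ and $b$ is
the number of ticks. So $N=Kb+e$ is the number guessed by $B$, and $N\in S$.

Conversely, let $N\in S$ be large. Apply Lemma~\ref{diagram} with $r=\lceil N^{1/4}\rceil$ and $s=O(\sqrt N)$. The diagram has $n\le9c_0N/K$ elements. Take
the tree of Lemma~\ref{tree}, rooted at the origin, and give $v$ a square of side $m_v=c_2\lceil n_v^{1/16}\rceil$. Let each ladder have the length of the
shorter of its two sides. The numbers handled at $v$ are at most $n_vm_v^2\le m_v^{18}$, so they have $O(\log m_v)$ bits. Hence, for a large absolute
constant $c_2$, the numbers fit on their ladders and the checks fit in all squares other than the origin. The total size is $\sum m_v^2=O(n)$, with an
absolute constant. We fix $K$ so that this is at most $N/2$.

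To reach size exactly $N$, we enlarge nine squares that form a subtree containing the origin. Their areas must sum to a given number $N'\ge N/2$. Put
$y=\lfloor\sqrt{N'/9}\rfloor-1$ and choose $y'\in\{y,y+1\}$ with $N'-y'^2$ even. By Lagrange's four-square theorem,
\[
N'-y'^2-8y^2=2(g_1^2+g_2^2+g_3^2+g_4^2)
\]
with $g_i=O(\sqrt y)$. Use the sides $y'$ and $y\pm g_i$. They are all $\Omega(\sqrt N)$, so the checks in these nine squares fit, including the one at the
origin. The counts in the other squares are unchanged. This gives a model of size $N$.

It remains to reduce the degree and the vocabulary. In the drawing, each element uses each of the four directions at most once, a chord being assigned a fixed
outward direction. Split each element into two adjacent ones, taking the left and lower edges and the right and upper edges respectively. This is an
axiomatisable change that preserves planarity, gives degree at most three, and doubles the size. Apply the construction to the sets $\{N:2N+i\in S\}$ for
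$i=0,1$, which are also in $\NT^S(N)$, add $i$ isolated elements, and take the disjunction. The finitely many missing members of $S$ are supplied by edgeless
models.

Finally, a graph of degree at most four can be oriented with all indegrees and outdegrees at most two, and its edges then split into two PIFs. Unary relations
record the original kind and direction of each edge, and we require every edge to have a kind. This does not change the Gaifman graph.
\end{proof}

We can now state the characterisation.

\begin{thm}\label{main}
For every $d\ge2$,
\[
\FPPifSpec_d=\PPifSpec_d=\PSpec=\NT^1(N)=\NT^S(N).
\]
Every set in this class is the spectrum of a sentence all of whose models are planar and of degree at most three.
\end{thm}

\begin{proof}
The inclusions $\FPPifSpec_2\subseteq\FPPifSpec_d\subseteq\PPifSpec_d\subseteq\PSpec$ hold by definition. Theorem~\ref{upper} gives $\PSpec\subseteq\NT^1(N)$. Two
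stacks simulate a tape, so $\NT^1(N)\subseteq\NT^S(N)$. Theorem~\ref{lower} closes the cycle and gives the last assertion.
\end{proof}

Neither the degree nor the number of PIFs can be reduced. Structures of degree two have bounded tree-width, and so give only ultimately periodic spectra~\cite{FM}.

\section{Conclusions and future work}

We have shown that the planar spectra are the sets recognised in nondeterministic time $O(N)$ on a single tape, whether planarity is assumed or enforced and whether
or not the degree is bounded. In particular, every planar spectrum is a bounded-degree spectrum and can be recognised in nondeterministic space $O(\sqrt N)$. Asser's
complement problem for planar spectra becomes the question whether single-tape nondeterministic time $O(2^n)$, on inputs of length $n$, is closed under complement.

We have not characterised the bounded-degree spectra without the planarity restriction, so that part of the question in~\cite{DK} is not settled here. Our upper bound
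uses planarity both for the circle packing and for counting components. It would be interesting to know whether it extends to every class of structures that excludes a
fixed minor.

\begin{thebibliography}{99}

\bibitem{Ber} R.~Berger. The undecidability of the domino problem. \emph{Mem. Amer. Math. Soc.} 66, 1966.

\bibitem{CG} B.~Chazelle and L.~Guibas. Fractional cascading I: a data structuring technique. \emph{Algorithmica} 1, 1986.

\bibitem{DK} A.~Dawar and E.~Kopczy\'nski. Bounded degree and planar spectra. \emph{Log. Methods Comput. Sci.} 13(4:6), 2017.

\bibitem{DR} J.~Duoandikoetxea and J.~L. Rubio de Francia. Maximal and singular integral operators via Fourier transform estimates. \emph{Invent. Math.} 84, 1986.

\bibitem{DJMM} A.~Durand, N.~Jones, J.~Makowsky and M.~More. Fifty years of the spectrum problem: survey and new results. \emph{Bull. Symbolic Logic} 18, 2012.

\bibitem{DKT} Z.~Dvo\v r\'ak, D.~Kr\'al' and R.~Thomas. Testing first-order properties for subclasses of sparse graphs. \emph{J. ACM} 60, 2013.

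\bibitem{Fag} R.~Fagin. Generalized first-order spectra and polynomial-time recognizable sets. In \emph{Complexity of Computation}, SIAM--AMS Proc. 7, 1974.

\bibitem{FM} E.~Fischer and J.~Makowsky. On spectra of sentences of monadic second order logic with counting. \emph{J. Symbolic Logic} 69, 2004.

\bibitem{Fur} M.~F\"urer. The tight deterministic time hierarchy. In \emph{Proc. STOC}, 1982.

\bibitem{GK} M.~Grohe and S.~Kreutzer. Methods for algorithmic meta theorems. In \emph{Model Theoretic Methods in Finite Combinatorics}, AMS, 2011.

\bibitem{Hen} F.~Hennie. One-tape, off-line Turing machine computations. \emph{Inform. Control} 8, 1965.

\bibitem{JS} N.~Jones and A.~Selman. Turing machines and the spectra of first-order formulas. \emph{J. Symbolic Logic} 39, 1974.

\bibitem{Koe} P.~Koebe. Kontaktprobleme der konformen Abbildung. \emph{Ber. S\"achs. Akad. Wiss. Leipzig} 88, 1936.

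\bibitem{Kop} E.~Kopczy\'nski. Axiomatizing rectangular grids with no extra non-unary relations. arXiv:1912.09797, 2019.

\bibitem{Li} M.~Li. Simulating two pushdown stores by one tape in $O(n^{1.5}\sqrt{\log n})$ time. \emph{J. Comput. System Sci.} 37, 1988.

\bibitem{LL90} M.~Li\'skiewicz and K.~Lory\'s. Fast simulations of time-bounded one-tape Turing machines by space-bounded ones. \emph{SIAM J. Comput.} 19, 1990.

\bibitem{LL88} K.~Lory\'s and M.~Li\'skiewicz. Two applications of F\"urer's counter to one-tape nondeterministic TMs. In \emph{Proc. MFCS}, 1988.

\bibitem{MTTV} G.~Miller, S.-H. Teng, W.~Thurston and S.~Vavasis. Separators for sphere-packings and nearest neighbor graphs. \emph{J. ACM} 44, 1997.

\bibitem{NO} J.~Ne\v set\v ril and P.~Ossona de Mendez. Tree-depth, subgraph coloring and homomorphism bounds. \emph{European J. Combin.} 27, 2006.

\bibitem{SBR} M.~Sapir, J.-C. Birget and E.~Rips. Isoperimetric and isodiametric functions of groups. \emph{Ann. of Math.} 156, 2002.

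\bibitem{Sch} W.~Schnyder. Planar graphs and poset dimension. \emph{Order} 5, 1989.

\bibitem{SU} R.~Sethi and J.~Ullman. The generation of optimal code for arithmetic expressions. \emph{J. ACM} 17, 1970.

\bibitem{Ste} E.~Stein. \emph{Singular Integrals and Differentiability Properties of Functions}. Princeton University Press, 1970.

\end{thebibliography}

\end{document}
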